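\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs,latexsym}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Mb}{{\boldsymbol M}}
\newcommand{\Nb}{{\boldsymbol N}}
\newcommand{\Ub}{{\boldsymbol U}}
\newcommand{\Wf}{{\mathscr W}}
\newcommand{\Df}{{\mathscr D}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Ns}{{\mathsf N}}
\newcommand{\ds}{{\mathsf d}}
\newcommand{\pf}{\noindent{\em Proof}. }
\newcommand{\eop}{${}$\hfill$\Box$\par\medskip}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{On the Classification of Locally Covariant Classes of Quantum Field States in Curved Spacetime}
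\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fewster and Verch have objected to the Sorkin--Johnston states of the scalar field because they are not Hadamard, and because the states attached to nested regions are not locally quasiequivalent. We determine all the ways in which the second objection can be met. Suppose that a continuous state of the massive Klein--Gordon field is assigned to every bounded globally hyperbolic spacetime of dimension four, that it is primary when the Cauchy surfaces are compact, and that the assignment respects embeddings up to local quasiequivalence. We prove that there is a single number $\lambda\ge1$ such that, on every spacetime, the assigned state is locally quasiequivalent to the quasifree state whose covariance is $\lambda$ times that of a Hadamard state. Every $\lambda$ occurs, and different values give locally disjoint classes. The states need not be quasifree or possess $n$-point functions, and nothing is assumed about their energy, symmetries or short-distance behaviour. Purity forces $\lambda=1$, which gives a Stone--von Neumann theorem for curved spacetime. The proof rests on a hidden action of ${\rm SL}(3,\ZZ)$ and on Kazhdan's property~(T).
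\end{abstract}

\section{Introduction}

The commutation relations of a quantum field, unlike those of a mechanical system, have a vast number of inequivalent representations. In Minkowski space one chooses among them by appeal to Poincar\'e symmetry and positivity of the energy. Neither is available on a general curved background, and their place is usually taken by the Hadamard condition~\cite{KW}, which prescribes the singularity of the two-point function. This condition has been very successful. It is nevertheless a postulate about arbitrarily short distances, and one would like to know what the alternatives are.

The question became concrete when Afshordi, Aslanbeigi and Sorkin~\cite{AAS} attached a distinguished `S-J state' to each bounded region of spacetime. Fewster and Verch~\cite{FV} proved that these states exist and are pure, and found two defects. On ultrastatic slabs with spherical sections, S-J states are generically disjoint from Hadamard states, and those of nested slabs are generically disjoint from one another. As they observed, the first defect need not trouble someone who prefers a different class of physical states. The second is harder to dismiss, because the members of any such class ought to be locally quasiequivalent. Exact agreement under restriction cannot be demanded, in view of their no-go theorem for natural states~\cite{FVdyn}. One is left with a definite problem: which classes of states are both locally covariant and locally quasiequivalent?

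This problem goes back to Haag, Narnhofer and Stein~\cite{HNS}, who proposed that all physical states should belong to one local folium, to be identified with the help of a condition on scaling limits. Verch~\cite{Verch} showed that the quasifree Hadamard states determine one local folium, and Brunetti, Fredenhagen and Verch~\cite{BFV} showed that it forms a locally covariant state space. Results in the converse direction have used further input. The Hadamard condition has been derived from finiteness of the fluctuations of Wick polynomials, for a family of Fock states on ultrastatic slabs~\cite{FVnec}, and from the existence of a star product on microcausal observables~\cite{March}. In several cosmological models, including Bianchi~I, a Fock representation is singled out by spatial symmetry together with unitary implementability of a suitably defined dynamics~\cite{Bianchi,CMV}. These results concern quasifree states, and none of them classifies the competitors of the Hadamard class.

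In this paper we give the classification, for the massive Klein--Gordon field in four dimensions. Apart from covariance up to local quasiequivalence, we assume only that the states are continuous in the test functions, and that they are primary on spatially compact spacetimes. The answer is a one-parameter family: multiply the symmetric part of a Hadamard two-point function by a constant $\lambda\ge1$, the same on all spacetimes, and take the resulting local folium. Thus the only alternative to the Hadamard class is obtained by adding a fixed amount of classical Gaussian noise to every mode. For $\lambda>1$ the class contains no pure state on any spatially compact spacetime. Consequently every prescription of pure states that avoids the second defect of the S-J states also avoids the first.

The same family appears in Segal's description of the states of a Bose field that are invariant under all one-particle unitaries~\cite{Segal}. Here much less is given, since the available transformations come from spacetime metrics, and they preserve only the class of a state. Our starting point is that the evolutions through finitely many Bianchi~I cosmologies can be combined so that their dynamical phases cancel. What remains is an action of ${\rm SL}(3,\ZZ)$ which permutes the Fourier modes on a torus. Property (T) of this group is used to show that the state is asymptotically Gaussian at high frequency, and then to make this convergence uniform. A count of excitations settles the problem on the torus, and a second count extends the result to every topology. We collect the background in Sec.~\ref{s:back}, state the theorem in Sec.~\ref{s:presc}, and prove it in Secs.~\ref{s:torus} and~\ref{s:gen}.

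\section{The Quantized Scalar Field and its Representations}\label{s:back}

\subsection{Spacetimes and Weyl algebras}

A {\em spacetime} is four-dimensional, connected, oriented, time-oriented and globally hyperbolic. An {\em embedding} $\iota:\Mb\to\Nb$ is an isometric embedding that preserves the orientations and has causally convex open image. We call $\Mb$ {\em bounded} if it has an embedding with relatively compact image.

The field equation is $(\Box+m^2)\phi=0$, with $m>0$ fixed. The Weyl algebra $\Wf(\Mb)$ is generated by unitaries $W(f)$, $f\in C_0^\infty(M,\RR)$, and those with $f$ supported in $O$ generate $\Wf(\Mb;O)$. Embeddings induce injective homomorphisms of these algebras, and hence pull-backs $\iota^*$ of states~\cite{BFV}. Let $\Sigma$ be a smooth spacelike Cauchy surface. For open $B\subset\Sigma$, let $V(B)$ be the space of smooth Cauchy data $(q,p)$ with compact support in $B$, where $q$ is a function and $p$ a density. Then $\Wf(\Mb)$ is the Weyl algebra $\Wf(V(\Sigma))$, with relations
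\[
W(v)W(v')=e^{-i\sigma(v,v')/2}W(v+v'),\qquad \sigma(v,v')=\int_\Sigma(qp'-pq').
\]
We use the same symbol for a symplectic map and the homomorphism that it induces.

\subsection{States and local quasiequivalence}\label{s:states}

A state $\omega$ is {\em continuous} if $f\mapsto\omega(W(f))$ is continuous in the test-function topology. Its GNS representation $\pi_\omega$ is then strongly continuous in $f$ and acts on a separable space. The state is {\em primary} if $\pi_\omega$ generates a factor; pure states are primary. We write $\approx$ for quasiequivalence. Two states are {\em locally quasiequivalent} if their GNS representations are quasiequivalent on $\Wf(\Mb;O)$ for every relatively compact open $O$. If the Cauchy surfaces are compact, this is the same as quasiequivalence.

Every $\pi_\omega$-normal state is a norm limit of positive functionals dominated by finite positive combinations of the displaced states $\omega\circ{\rm Ad}\,W(f)$. This has two consequences. First, $\pi_\omega$ and $\pi_{\omega'}$ are quasiequivalent on $\Wf(\Mb;O)$ as soon as the restriction of each state is normal in the representation of the other. Second, for $\iota:\Mb\to\Nb$ and relatively compact $O\subset M$, the representations of $\Wf(\Mb;O)$ given by $\pi_\omega$ and by $\pi_{\iota^*\omega}$ are quasiequivalent. Indeed, a displacement on $\Nb$ is given by a smooth solution, and this agrees on $O$ with a solution on $\Mb$ that has compactly supported data. In particular, pull-backs preserve local quasiequivalence.

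We need the following facts about quasifree Hadamard states. They exist on every spacetime and include the ultrastatic ground states~\cite{FNW}. Their two-point functions differ by smooth functions, and the Hadamard property propagates from a neighbourhood of a Cauchy surface~\cite{FSW,KW}. Any two of them are locally quasiequivalent~\cite{Verch}.

\subsection{Modes}\label{s:modes}

Let $\Df$ be a complex pre-Hilbert space with symplectic form ${\rm Im}\langle\cdot,\cdot\rangle$. The formula
\[
\varphi^\lambda(W(f))=e^{-\lambda\|f\|^2/4}
\]
defines a state precisely when $\lambda\ge1$. Its representation $\pi^\lambda$ is the Fock representation for $\lambda=1$ and an Araki--Woods representation~\cite{AW} otherwise. It is always primary, and for infinite-dimensional $\Df$ it is of type I only if $\lambda=1$.

Let $\pi$ be a regular representation of $\Wf(\Df)$. For a complex subspace $L$ put $\Mc(L)=\pi(\Wf(L))''$, and call $\pi$ {\em $\lambda$-normal on $L$} if it is quasiequivalent to $\pi^\lambda$ on $\Wf(L)$. If $F\subset L$ is finite-dimensional, then $\Mc(F)$ is a type I factor and $\Mc(L)\cong\Mc(F)\otimes\Mc(L\ominus F)$. So $\lambda$-normality is unaffected by adding or removing finitely many modes. If $L$ is spanned by an orthonormal sequence $e_j$, the centre of $\Mc(L)$ is the intersection of the {\em tail algebras} $\Mc({\rm span}\{e_j:j>n\})$. Two regular primary states of $\Wf(L)$ are quasiequivalent if and only if the norm of their difference on the modes $j>n$ tends to zero as $n\to\infty$~\cite[Sec.~2.6]{BR}.

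Let $\TT=\RR^3/(2\pi\ZZ)^3$ and $e_k=(2\pi)^{-3/2}e^{ik\cdot x}$, $k\in\ZZ^3$. Call a real-linear operator {\em negligible} if it is compact and its singular values decrease faster than any power. Such operators form an ideal, which contains the smoothing operators on a compact manifold. The next lemma is proved in the Appendix.

\begin{Lem}\label{l:inner}
Let $\pi$ be a primary, strongly continuous representation of $\Wf(\Df)$, and let $S$ be a continuous symplectic automorphism of $\Df$.

(a) For $\Df=C^\infty(\TT,\CC)$, there is an $n$, depending only on $\pi$, such that $\pi\circ S\approx\pi$ if $S$ preserves each space ${\rm span}\{e_k,e_{-k}\}$ and differs there from the identity by $O(|k|^{-n})$.

(b) For a separable Hilbert space $\Df$, we have $\pi\circ S\approx\pi$ if $S-1$ is negligible.
\end{Lem}

\subsection{Standard forms and property (T)}\label{s:T}

Let $\Mc$ be a von Neumann algebra with cyclic and separating vector $\xi$ and modular conjugation $J$. The natural cone is the closure of $\{aJa\xi:a\in\Mc\}$, and it is convex. This standard form is unique up to unitary equivalence, and each automorphism has a unique unitary implementer that preserves the cone. Each normal positive functional $\psi$ has a unique representing vector $\xi_\psi$ in the cone, and
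\begin{equation}\label{e:PS}
\|\xi_\psi-\xi_{\psi'}\|^2\le\|\psi-\psi'\|\le\|\xi_\psi-\xi_{\psi'}\|\,\|\xi_\psi+\xi_{\psi'}\|;
\end{equation}
see~\cite{Araki74} and \cite[Sec.~2.5]{BR}. The distance $\|\xi_\psi-\xi_{\psi'}\|$ does not increase when both functionals are restricted to a von Neumann subalgebra~\cite{Uhlmann,Yamagami}.

Put $\Gamma={\rm SL}(3,\ZZ)$ and fix a finite symmetric generating set $\Sc$ containing $1$. Let $\Lambda\ge2$ bound the operator norms of its elements and their transposes, for both the Euclidean and the maximum norm on $\RR^3$. The group $\Gamma$ has property (T), which we use in three forms~\cite{BHV}:
\begin{itemize}
\item[(T1)] a unitary representation with almost invariant unit vectors has a nonzero invariant vector;
\item[(T2)] in a unitary representation without nonzero invariant vectors, the average over $\Sc$ has norm less than $1$;
\item[(T3)] every conditionally negative definite function on $\Gamma$ is bounded.
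\end{itemize}

\section{Consistent Prescriptions}\label{s:presc}

By a {\em prescription} we mean an assignment of a continuous state $\omega_\Mb$ on $\Wf(\Mb)$ to each $\Mb$ in some class of spacetimes that includes all bounded ones. It is {\em primary} if $\omega_\Mb$ is primary whenever $\Mb$ has compact Cauchy surfaces. It is {\em consistent} if $\iota^*\omega_\Nb$ is locally quasiequivalent to $\omega_\Mb$ for every embedding $\iota:\Mb\to\Nb$ within the class.

Suppose that each spacetime carries a nonempty set of continuous, locally quasiequivalent states, and that these sets are stable under pull-back, as for the state spaces of~\cite{BFV}. Choosing one state from each set, in any manner, gives a consistent prescription. Thus it is enough to classify prescriptions.

For a quasifree Hadamard state $\omega$ with two-point function $w_\omega$, and $\lambda\ge1$, define
\[
\omega^\lambda(W(f))=e^{-\lambda w_\omega(f,f)/2}.
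\]
We call these the {\em $\lambda$-Hadamard states}.

\begin{Prop}\label{p:exist}
Any choice of one $\lambda$-Hadamard state on each spacetime is a consistent primary prescription. If $\lambda\ne\lambda'$, the corresponding representations are disjoint on $\Wf(\Mb;O)$ for every nonempty open $O$. On spacetimes with compact Cauchy surfaces they are of type I if and only if $\lambda=1$.
\end{Prop}
\pf Set
\begin{equation}\label{e:cs}
c_\pm=\sqrt{(\lambda\pm1)/2}.
\end{equation}
Then $W(f)\mapsto\pi_\omega(W(c_+f))\otimes\overline{\pi_\omega(W(c_-f))}$ is a representation, in which the product of the GNS vectors gives $\omega^\lambda$. Displacing either factor displaces $\omega^\lambda$, so this representation is quasiequivalent to $\pi_{\omega^\lambda}$. Local quasiequivalence of $\lambda$-Hadamard states therefore follows from the case $\lambda=1$. As they are stable under pull-back, the prescription is consistent. For compact Cauchy surfaces, deformation to an ultrastatic spacetime~\cite{FNW} identifies $\pi_{\omega^\lambda}$ with $\pi^\lambda$ up to quasiequivalence. This gives primarity and the last assertion.

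Finally, choose data $v_j=(q_j,0)$ localized in $O$ and orthonormal for ${\rm Re}\,w_\omega$. The corresponding fields commute and are independent Gaussians of variance $\lambda$ in $\omega^\lambda$, and $\sigma(v,v_j)\to0$ for each $v$. Hence $n^{-1}\sum_{j\le n}W(v_j)\to e^{-\lambda/2}$ strongly in $\pi_{\omega^\lambda}$, which proves disjointness. \eop

Our main result is that there are no other possibilities.

\begin{Thm}\label{t:main}
For every consistent primary prescription there is a unique $\lambda\in[1,\infty)$ such that each $\omega_\Mb$ is locally quasiequivalent to the $\lambda$-Hadamard states on $\Mb$.
\end{Thm}

Together with Prop.~\ref{p:exist}, this gives the following.

\begin{Cor}\label{c:pure}
If in addition $\omega_\Mb$ is pure for one $\Mb$ with compact Cauchy surfaces, then $\lambda=1$. In particular, every consistent prescription of pure states is locally quasiequivalent to the quasifree Hadamard states. On spacetimes with compact Cauchy surfaces, its representations are unitarily equivalent to the Fock representation of any pure quasifree Hadamard state.
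\end{Cor}

From now on a consistent primary prescription is fixed.

\section{Consistent Prescriptions on Toroidal Slabs}\label{s:torus}

\subsection{The action of ${\rm SL}(3,\ZZ)$}

For a constant Riemannian metric $h$ on $\TT$, consider the ultrastatic slab $(-1,1)\times\TT$ with metric $dt^2-h$. Let $\omega_h$ be its prescribed state, expressed in terms of Cauchy data at $t=0$. Suppose that any other slab over $\TT$ has metric $dt^2-h$ near $t=t_0$. A thin slab embeds in both, so by consistency its prescribed state, expressed in terms of data at $t_0$, is quasiequivalent to $\omega_h$.

Define the Fourier multipliers
\[
\epsilon_h(k)=(h^{ij}k_ik_j+m^2)^{1/2},\qquad a_h(k)=(\det h)^{1/4}\epsilon_h(k)^{1/2}.
\]
Then $K_h(q,p)=a_hq+ia_h^{-1}p$ is a symplectic isomorphism from $V(\TT)$ to $\Df=C^\infty(\TT,\CC)$, where $\Df$ has the inner product given by Lebesgue measure. So the $\varphi_h=\omega_h\circ K_h^{-1}$ are continuous primary states on the same algebra $\Wf(\Df)$.

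\begin{Prop}\label{p:allh}
The states $\varphi_h$ are all quasiequivalent.
\end{Prop}
\pf Let $h(s)$, $0\le s\le1$, be a smooth path from $h$ to $h'$, constant near its ends. For $\tau>0$ let $U_\tau$ be the evolution of data from $t=0$ to $t=\tau$ in the metric $dt^2-h(t/\tau)$. Then $\omega_h\approx\omega_{h'}\circ U_\tau$. As a function of $s=t/\tau$, the rescaled Fourier coefficient $y=(\det h(s))^{1/4}\hat q(k)$ obeys
\[
y''+(\tau^2\epsilon_{h(s)}(k)^2+w(s))y=0,
\]
where $w$ is independent of $\tau$ and $k$ and vanishes near the ends. The functions $\Omega^{-1/2}\exp(\mp i\int\Omega\,ds)$ solve this equation if
\[
\Omega^2=\tau^2\epsilon_{h(s)}^2+w+\Omega^{1/2}(\Omega^{-1/2})''.
\]
Solving recursively gives the usual adiabatic series $\sum_j\tau^{1-2j}\Omega_j(s,k)$, with $\Omega_0=\epsilon_{h(s)}$. Each $\Omega_j$ is even in $k$ and independent of $\tau$. It is $O(|k|^{1-2j})$ together with its $s$-derivatives, and it vanishes near the ends if $j\ge1$. Truncation after $j=n$ leaves an error $O(|k|^{-2n})$ in the coefficient of $y$. By Duhamel's formula, for fixed $\tau$,
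\[
K_{h'}U_\tau K_h^{-1}=S_\tau e^{-i\Theta_\tau},\qquad
\Theta_\tau(k)=\sum_{j=0}^n\tau^{1-2j}\int_0^1\Omega_j(s,k)\,ds,
\]
where $S_\tau$ preserves ${\rm span}\{e_k,e_{-k}\}$ and equals $1+O(|k|^{-n})$ there. Choose $n$ so that Lemma~\ref{l:inner}(a) applies to both $\varphi_h$ and $\varphi_{h'}$. Then $\varphi_h\approx\varphi_{h'}\circ e^{-i\Theta_\tau}$.

The reversed path has the same $\Theta_\tau$, so also $\varphi_{h'}\approx\varphi_h\circ e^{-i\Theta_\tau}$. Since $\Theta_{-\tau}=-\Theta_\tau$, both relations hold for every real $\tau\ne0$. Using them alternately, we get
\[
\varphi_h\approx\varphi_{h'}\circ\exp\Big(-i\sum_l\Theta_{\tau_l}\Big)
\]
for any odd number of nonzero $\tau_l$. We cancel the phases with the triple-jump device from numerical integration~\cite{Yoshida}. Let $b_j<0$ solve $2+b_j^{1-2j}=0$. Let the $\tau_l$ be the $3^{n+1}$ products $t_0\cdots t_n$, where $t_j$ runs through the list $(1,1,b_j)$. For each $j\le n$,
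\[
\sum_l\tau_l^{1-2j}=\prod_{j'=0}^n(2+b_{j'}^{1-2j})=0.
\]
Hence $\sum_l\Theta_{\tau_l}=0$. \eop

Write $\varphi=\varphi_h$ for the Euclidean metric $h$. Let $\Gamma$ act on $\Df$ by $(\gamma f)(x)=f(\gamma^Tx)$, so that $\gamma e_k=e_{\gamma k}$. The map $x\mapsto\gamma^Tx$ is an isometry from $(\TT,\gamma h\gamma^T)$ to $(\TT,h)$, and pull-back by it intertwines the corresponding maps $K$. Consistency and Prop.~\ref{p:allh} give
\begin{equation}\label{e:gamma}
\varphi\circ\gamma\approx\varphi\qquad(\gamma\in\Gamma).
\end{equation}
Thus $\Gamma$ acts by automorphisms on the factor $\Mc=\pi_\varphi(\Wf(\Df))''$. The class of $\varphi$ is also preserved by spatial translations and by the time evolution $e^{-it\epsilon_h}$.

\subsection{An associated random field}

Let $V_0$ be a subspace of $V(\TT)$, and let $\mu$ be a positive quadratic form on $V_0$ that {\em dominates} $\sigma$, meaning that $\sigma(v,v')^2\le\mu(v)\mu(v')$. Then $e^{-\mu/4}$ defines a state, with representation $\pi_\mu$. For any regular state $\omega$ of $\Wf(V_0)$ the unitaries $\pi_\omega(W(v))\otimes\overline{\pi_\mu(W(v))}$ commute. Their joint distribution in the product of the GNS vectors is the law $\nu[\omega,\mu]$ of a random real-linear functional $X$, with
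\[
\EE\,e^{iX(v)}=\omega(W(v))e^{-\mu(v)/4}.
\]
The map $\omega\mapsto\nu[\omega,\mu]$ extends to a positive linear contraction. Enlarging $\mu$ adds independent Gaussian noise to $X$.

\begin{Lem}\label{l:ac}
Let $\omega$ be a regular state of $\Wf(V(\TT))$ and let $\omega'$ be a $\pi_\omega$-normal state of $\Wf(V_0)$. If $\mu$ dominates $\sigma$ on $V_0$ and $\mu'$ dominates it on $V(\TT)$, then $\nu[\omega',\mu+\mu']$ is absolutely continuous with respect to $\nu[\omega,\mu+\mu']$.
\end{Lem}
\pf By Sec.~\ref{s:states} it suffices to treat $\omega'=\omega\circ{\rm Ad}\,W(v)$ with $v\in V(\TT)$. This translates $X$ by $\pm\sigma(v,\cdot)$, which lies in the Cameron--Martin space of the noise given by $\mu'$. \eop

For $\beta\ge2$ put $\nu_\beta=\nu[\varphi,\beta\|\cdot\|^2]$. By Minlos' theorem this is the law of a random distribution on $\TT$, so that
\[
X(f)={\rm Re}\sum_k\overline{\langle e_k,f\rangle}\,z_k
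\]
with almost surely polynomially bounded $z_k\in\CC$. Let $Q=(-\pi,\pi)^3\subset\TT$. For $f\in C_0^\infty(Q)$ define the isometric dilation $Df=2^{3/2}f(2\,\cdot)$, supported in $Q/2$.

\begin{Prop}\label{p:field}
Let $\beta>2$.

(a) Every event that depends, for each $N$, only on the $z_k$ with $|k|>N$ is trivial for $\nu_\beta$. The measure class of $\nu_\beta$ is preserved by $\Gamma$, by translations and by time evolution. This also holds for $\beta=2$.

(b) If $Q'$ is relatively compact in $Q$, the laws of $X$ and $X\circ D$ on $C_0^\infty(Q')$ are equivalent.

(c) For some $\beta$, the measure $\nu_\beta$ is equivalent to a $\Gamma$-invariant probability measure $\rho$.
\end{Prop}
\pf (a) The spectral projection of such an event is central in the tensor product of $\Mc$ with the factor generated by $\overline{\pi^\beta}$, and so is trivial. The rest follows from Lemma~\ref{l:ac}.

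(b) The map $x\mapsto x/2$ embeds the Cauchy development of $Q$ in the slab with metric $h$ into the slab with metric $4h$. It acts on data by $\tilde D(q,p)=(q(2\,\cdot),8p(2\,\cdot))$. Choose $Q''$ relatively compact in $Q$, and $\chi\in C_0^\infty(Q'')$ equal to $1$ near $\overline{Q'}$. By consistency and Lemma~\ref{l:ac}, applied in both directions, $\nu[\omega_h,\mu]$ and $\nu[\omega_{4h}\circ\tilde D,\mu]$ are equivalent on $V(Q'')$ for
\[
\mu(v)=\|K_hv\|^2+\|K_{4h}\tilde Dv\|^2.
\]
Evaluate both random functionals on $v=\chi K_h^{-1}f$, with $f\in C_0^\infty(Q')$. On $\RR^3$ one has $K_{4h}\tilde D=DK_h$, because $a_{4h}(2k)=2^{3/2}a_h(k)$. The kernels of $a_h^{\pm1}$ are smooth and rapidly decreasing away from the origin. On $\TT$ we therefore have
\[
K_hv=f+R_1f,\qquad K_{4h}\tilde Dv=Df+R_2f,
\]
with smoothing operators $R_1,R_2$. So the functionals
\[
X_1(f+R_1f)+Z(Df+R_2f)\qquad\text{and}\qquad X_2(Df+R_2f)+Z(f+R_1f)
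\]
have equivalent laws. Here $X_1$ and $X_2$ have laws $\nu[\varphi_h,\|\cdot\|^2]$ and $\nu[\varphi_{4h},\|\cdot\|^2]$, and $Z$ is independent white noise with $\EE e^{iZ(f)}=e^{-\|f\|^2/4}$.

Add an independent copy of $\sqrt{\beta-2}\,Z$ to both functionals. The terms containing $R_1$ or $R_2$ are almost surely $L^2$-bounded in $f$. By the Cameron--Martin theorem, applied conditionally on $X_1$, $X_2$ and $Z$, they can now be deleted without changing the measure classes. What remains is $\nu_\beta$ in the first case, and the image of $\nu[\varphi_{4h},\beta\|\cdot\|^2]$ under $X\mapsto X\circ D$ in the second. Finally, $\nu[\varphi_{4h},\beta\|\cdot\|^2]$ is equivalent to $\nu_\beta$ by Prop.~\ref{p:allh} and Lemma~\ref{l:ac}.

(c) The measures $\nu_\beta$ and $\gamma\nu_\beta$ arise from $\nu_2$ and $\gamma\nu_2$ by adding the same white noise. On the finitely many modes $|k|\le N$, a fixed translation changes the law of this noise by $o(1)$ in total variation as $\beta\to\infty$. By dominated convergence,
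\[
\limsup_{\beta\to\infty}\|\gamma\nu_\beta-\nu_\beta\|\le\big\|(\gamma\nu_2-\nu_2)|_{\{|k|>N\}}\big\|.
\]
The right-hand side tends to zero as $N\to\infty$, by (a) and backward martingale convergence. The constant functions are thus almost invariant in the direct sum of the Koopman representations on $L^2(\nu_\beta)$, $\beta=3,4,\ldots$. By (T1), one summand has an invariant unit vector $u$, and $|u|^2\nu_\beta$ is an invariant probability measure.

Adding one more unit of noise gives an invariant probability measure $\rho\ll\nu_{\beta+1}$. Both of these measures are quasi-invariant under translations of finitely many $z_k$. Up to null sets, the set where $d\rho/d\nu_{\beta+1}>0$ therefore depends only on the modes $|k|>N$, for every $N$. It has full measure by (a). \eop

\subsection{The high-frequency limit is Gaussian}

Call a sequence $\gamma_l\in\Gamma$ {\em escaping} if $|\gamma_lk|\to\infty$ for every nonzero $k\in\ZZ^3$.

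\begin{Prop}\label{p:gauss}
There is a $\lambda\in[1,\infty)$ such that $\varphi(W(\gamma_lf))\to e^{-\lambda\|f\|^2/4}$ for every escaping sequence and every trigonometric polynomial $f$ of mean zero.
\end{Prop}
\pf Take $\beta$ and $\rho$ from Prop.~\ref{p:field}(c). Expectations refer to $\rho$, and $\hat\rho(f)=\EE e^{iX(f)}$. If $f_l\in\Df$ tends weakly to zero in $L^2$ and $G\in L^1(\rho)$, then
\begin{equation}\label{e:mix}
\EE\big(Ge^{iX(f_l)}\big)-\EE(G)\,\hat\rho(f_l)\to0.
\end{equation}
Indeed, if $N_l\to\infty$ slowly enough, deleting the modes $|k|\le N_l$ changes $X(f_l)$ by $o(1)$ in probability. Then Prop.~\ref{p:field}(a) and backward martingale convergence apply.

\medskip\noindent{\em Step 1: independence of lines.} For primitive $p\in\ZZ^3$, put $Z_p=(z_{jp})_{j\ne0}$. All the $Z_p$ have the same law, since $\Gamma$ is transitive on primitive vectors. Let $f$ and $f'$ be trigonometric polynomials with frequencies inside and outside $\ZZ p$ respectively. Choose $\ell\in\ZZ^3$ orthogonal to $p$ but to no frequency of $f'$. The shears $\gamma_nk=k+n(\ell\cdot k)p$ fix $f$ and send $f'$ weakly to zero. Invariance and~\eqref{e:mix} give $\hat\rho(f+f')=\hat\rho(f)\hat\rho(f')$. So the $Z_p$ belonging to distinct lines are independent.

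Next take $p_n=(n,1,0)$. Translation by $(1,0,0)$ multiplies $e_{jp_n}$ by $e^{-ijn}$, and evolution through unit time multiplies it by $e^{-i|j|n+o(1)}$. Both preserve the measure class of $\rho$. Apply~\eqref{e:mix}, with $G$ the relevant density, along a subsequence on which $e^{in}$ converges to a prescribed point. It follows that the law of $Z_p$ is invariant under
\begin{equation}\label{e:circle}
z_{jp}\mapsto e^{ij\theta+i|j|\theta'}z_{jp}\qquad(\theta,\theta'\in\RR).
\end{equation}

\medskip\noindent{\em Step 2: convergence under dilations.} By~\eqref{e:mix}, $\Gamma$ acts ergodically on $(z_k)_{k\ne0}$. By (T2), the average over $\Sc$ has norm $\vartheta<1$ on the centred $L^2$ functions of these variables. Let $f\in C_0^\infty(Q)$ have mean zero, let $n\ge1$, and let $l$ be the largest integer with $\Lambda^l\le2^{n-1}$. If $\gamma$ is a product of $l$ generators, then $\gamma D^nf$ is supported in $Q/2$ and $D\gamma D^nf=\gamma D^{n+1}f$. Consider the average of $e^{iX(\gamma D^nf)}$ over all $|\Sc|^l$ such products. Under the law of $X$ it has mean $\hat\rho(D^nf)$, and under the law of $X\circ D$ it has mean $\hat\rho(D^{n+1}f)$. In both cases its variance is at most $\vartheta^{2l}$.

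By Prop.~\ref{p:field}(b), these two laws on $C_0^\infty(Q/2)$ dominate a common measure of some mass $\kappa>0$. The two means therefore differ by at most $2\kappa^{-1/2}\vartheta^l$, which is summable in $n$. Thus $\hat\rho(D^nf)$ converges as $n\to\infty$, {\em uniformly} in all $f\in C_0^\infty(Q)$ of mean zero. In particular, $X(D^nf)$ converges in law.

\medskip\noindent{\em Step 3: the limit is white noise.} Fix such an $f\ne0$, let $F$ be its unitary Fourier transform on $\RR^3$, and put $N=2^n$. Summing over one primitive vector on each line, we have
\[
X(D^nf)=N^{-3/2}\sum_pY_p(p/N),\qquad Y_p(u)={\rm Re}\sum_{j\ne0}\overline{F(ju)}\,z_{jp}.
\]
The $Y_p$ are independent copies of a random continuous function $Y$ on $\RR^3\setminus\{0\}$. Let $\tilde Y$ be the difference of two independent copies. By Step 2 there is a $t>0$ with $|\hat\rho(tD^nf)|^2\ge1/2$ for all $n$. Independence and the inequality $x\le e^{x-1}$ give
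\[
\sum_p\EE\big(1-\cos(tN^{-3/2}\tilde Y(p/N))\big)\le\log2.
\]
Let $0\le\chi\le1$ be continuous with compact support in $\RR$. For large $N$ we have $1-\cos(tN^{-3/2}y)\ge\frac14t^2N^{-3}y^2\chi(y)$ for all $y$. Primitive vectors are equidistributed with density $1/\zeta(3)$. Passing to the limit in the Riemann sums on compact sets, and then letting $\chi\uparrow1$, we obtain $\int\EE\tilde Y(u)^2du<\infty$.

Hence $Y(u)$ is square integrable for almost every $u$. Put $M_j=\EE|z_{jp}|^2=M_{-j}$. Averaging over~\eqref{e:circle} shows that $\EE Y(u)=0$ and $\EE Y(u)^2=\frac12\sum_{j\ne0}|F(ju)|^2M_j$. Integration over $u$ gives
\[
\alpha:=\zeta(3)^{-1}\sum_{j\ge1}j^{-3}M_j<\infty.
\]
Since $\sup_{r>0}r^3\sum_{k\ne0}|F(rk)|^2<\infty$, the terms with $|j|>j_0$ contribute at most $C\sum_{j>j_0}j^{-3}M_j$ to the variance of $X(D^nf)$, uniformly in $n$. The sum of the other terms satisfies Lindeberg's condition. Letting $n\to\infty$ and then $j_0\to\infty$, we find that the limit is Gaussian with variance $\alpha\|f\|^2/2$. By Step 2,
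\begin{equation}\label{e:unif}
\hat\rho(D^nf)\to e^{-\alpha\|f\|^2/4}\quad\text{uniformly in $f\in C_0^\infty(Q)$ of mean zero.}
\end{equation}

\medskip\noindent{\em Step 4: return to the torus.} Let $Q'$ be relatively compact in $Q$, and let $g_l\in C_0^\infty(Q')$ tend weakly to zero. We claim that
\begin{equation}\label{e:loc}
\hat\rho(g_l)-e^{-\alpha\|g_l\|^2/4}\to0.
\end{equation}
After subtracting multiples of a fixed test function, with coefficients tending to zero, we may assume that $g_l$ has mean zero. For fixed $n$, Prop.~\ref{p:field}(b) shows that the law of $X\circ D^n$ on $C_0^\infty(Q')$ has a density with respect to that of $X$. So $\hat\rho(D^ng_l)-\hat\rho(g_l)\to0$ by~\eqref{e:mix}, and~\eqref{e:unif} proves the claim. Translations preserve the measure class, so~\eqref{e:loc} also holds on translates of $Q'$.

The functions $f_l=\gamma_lf$ of the proposition are uniformly bounded and tend weakly to zero. Fix a finite partition of unity $\eta_b$ subordinate to translates of $Q$. For $\chi\in C_0^\infty(Q)$ write $f_l=\chi f_l+\sum_b\eta_b(1-\chi)f_l$. Equation~\eqref{e:loc} applies to each term. It shows that all terms but the first are asymptotically as small as we please in probability, if $\|1-\chi\|_{L^2}$ is small. Hence $\hat\rho(f_l)\to e^{-\alpha\|f\|^2/4}$. By~\eqref{e:mix} the same limit holds for $\nu_\beta$, which proves the proposition with $\lambda=\alpha-\beta$. A limit of states is a state, so $\lambda\ge1$. \eop

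\subsection{Normality on layers of modes}

Proposition~\ref{p:gauss} concerns a fixed number of modes at a time, whereas quasiequivalence requires an estimate in norm. We obtain one from a second use of property (T). The idea of improving an almost fixed point of a partially defined action is taken from Fisher and Margulis~\cite{FM}; the rescaling argument is in the manner of~\cite{Shalom}.

Let $\Mc_n\subset\Mc$ be generated by the modes $|k|>\Lambda^n$. For normal positive functionals on $\Mc$, let $d_n(\psi,\psi')$ be the distance between the cone vectors of their restrictions to $\Mc_n$. Since $s(\Mc_{n+1})\subset\Mc_n$ for $s\in\Sc$, Sec.~\ref{s:T} gives
\begin{equation}\label{e:mono}
d_{n+1}(\psi\circ s,\psi'\circ s)\le d_n(\psi,\psi')\qquad(s\in\Sc),
\end{equation}
and in particular $d_{n+1}\le d_n$. Put $\delta_n(\psi)=\max_{s\in\Sc}d_n(\psi,\psi\circ s)$.

\begin{Lem}\label{l:FM}
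There is an $R\in\NN$ with the following property. If $\delta>0$ and $\delta_n(\psi)\le\delta$, then there is a normal positive $\psi'$ with $d_{n+R}(\psi,\psi')\le R\delta$ and $\delta_{n+R}(\psi')\le\delta/2$.
\end{Lem}
\pf Otherwise there is a counterexample $(n_R,\psi_R,\delta^{(R)})$ for every $R$. Fix a free ultrafilter $\mathcal U$ on $\NN$. For sequences $x=(x_R)$ and $y=(y_R)$ of normal positive functionals, define
\[
\ds_j(x,y)=\lim_{R\to\mathcal U}d_{n_R+j}(x_R,y_R)/\delta^{(R)},\qquad \ds=\lim_{j\to\infty}\ds_j=\inf_j\ds_j.
\]
Let $\mathcal X$ consist of the sequences at finite $\ds$-distance from $o=(\psi_R)$, modulo distance zero. By~\eqref{e:mono} and the bound $\ds(o,o\circ s)\le1$, each generator acts on $\mathcal X$ without increasing distances. So does its inverse, and hence $\Gamma$ acts by isometries.

The kernel $\ds^2$ is a limit of squared Hilbert space distances. It is therefore conditionally negative definite, and $\mathcal X$ embeds isometrically in a real Hilbert space. We claim that its closure is convex. Given $x,y\in\mathcal X$ and large $j$, take the functional on $\Mc_{n_R+j}$ whose cone vector is the average of those of $x_R$ and $y_R$. Extend it to a normal positive functional $z_R$ on $\Mc$. Then $\ds(x,z)$ and $\ds(z,y)$ are at most $\ds_j(x,y)/2$. By the parallelogram law, $z$ tends to the midpoint of $x$ and $y$ as $j\to\infty$.

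By (T3) the orbit of $o$ is bounded, and its circumcentre in $\overline{\mathcal X}$ is a fixed point. So there are $x\in\mathcal X$ and $j$ with $\ds_j(x,o)<\infty$ and $\ds_j(x,x\circ s)<1/2$ for all $s\in\Sc$. For $\mathcal U$-almost every $R$, the functional $\psi'=x_R$ then has the properties that were assumed to be impossible. \eop

Let $\Df_r$ be the span of the $e_k$ in the layer $|k_1|\le r$.

\begin{Prop}\label{p:layer}
The representation $\pi_\varphi$ is $\lambda$-normal on every $\Df_r$.
\end{Prop}
\pf Let $A\in\Gamma$ have rows $(1,1,1)$, $(1,0,0)$, $(0,1,0)$. It has an irrational eigenvalue $t>1$, with eigenline $\ell=\RR(t^2,t,1)$, and two complex eigenvalues of modulus $t^{-1/2}$. Hence
\[
|A^{-j}k|\ge c\,t^{j/2}\,{\rm dist}(k,\ell)\qquad(j\ge0).
\]
The line $\ell$ contains no nonzero lattice point and is transverse to the plane $k_1=0$. Choose $\gamma=A^{-j}$ with $t^{j/2}\ge\Lambda^R$, and let $w$ be its word length. The powers of $\gamma$ are escaping. Moreover there is a constant $C_r$ such that, for all $l,n\ge0$, $\gamma^l$ maps
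\[
Z_{r,n}=\{k:|k_1|\le r,\ |k|>C_r\Lambda^n\}\quad\text{into}\quad\{k:|k|>\Lambda^{n+lR+w}\}.
\]

Let $0<\delta<1$. By~\eqref{e:gamma}, Sec.~\ref{s:modes} and~\eqref{e:PS}, we have $\delta_n(\varphi)\le\delta$ for large $n$. Iterating Lemma~\ref{l:FM} gives $\psi_0=\varphi,\psi_1,\psi_2,\ldots$ with
\[
\delta_{n+lR}(\psi_l)\le2^{-l}\delta,\qquad d_{n+(l+1)R}(\psi_l,\psi_{l+1})\le R2^{-l}\delta.
\]
It follows that $d_{n+lR}(\varphi,\psi_l)\le2R\delta$ and $\|\psi_l\|\le(1+2R)^2$. By~\eqref{e:mono}, also $d_{n+lR+w}(\psi_l,\psi_l\circ\gamma)\le w2^{-l}\delta$.

Let $x$ be an element of norm at most $1$ in the Weyl algebra of the modes $Z_{r,n}$, and put $x_l=\gamma^l(x)\in\Mc_{n+lR+w}$. By~\eqref{e:PS},
\[
|\psi_l(x_l)-\psi_l(x_{l+1})|+|\psi_l(x_{l+1})-\psi_{l+1}(x_{l+1})|\le C2^{-l}\delta,\qquad
|\psi_l(x_l)-\varphi(x_l)|\le C\delta,
\]
where $C$ depends only on $R$ and $w$. Summation gives $|\varphi(x)-\varphi(x_l)|\le3C\delta$ for all $l$. By Prop.~\ref{p:gauss}, $\varphi(x_l)\to\varphi^\lambda(x)$. So the norm of $\varphi-\varphi^\lambda$ on the modes $Z_{r,n}$ tends to zero as $n\to\infty$. The algebra $\Mc(\Df_r)$ is a factor, since its centre lies in $\bigcap_n\Mc_n=\CC$. The criterion of Sec.~\ref{s:modes} completes the proof. \eop

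\subsection{Counting excitations}\label{s:count}

Normality on each layer does not by itself imply normality on their union. To bridge the gap we purify the state, following Woronowicz~\cite{Wor}, and count its excitations above $\varphi^\lambda$. The construction will be needed again in Sec.~\ref{s:gen}, so we give it in general.

Let $\Df$ and $\pi$ be as in either case of Lemma~\ref{l:inner}, with $\pi$ acting on a separable space. Put the factor $\Mc=\Mc(\Df)$ in standard form on $\Hc$, with cyclic and separating unit vector $\xi$ and conjugation $J$. With $c_\pm$ as in~\eqref{e:cs}, and suppressing $\pi$, define
\begin{equation}\label{e:double}
\tilde W(u,v)=W(c_+u-c_-v)\,JW(c_-u-c_+v)J.
\end{equation}
This is a regular representation of the Weyl relations over $\Df\oplus\overline\Df$, with $\tilde W(c_+f,c_-f)=W(f)$. It is irreducible, because it generates $\Mc\vee\Mc'$. For finite-dimensional $F\subset\Df$, let $\Ns(F)$ be its number operator for the modes $F\oplus\overline F$. All probabilities below refer to $\xi$.

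Suppose that $\Df_1\subset\Df_2\subset\cdots$ are complex subspaces with dense union, on each of which $\pi$ is $\lambda$-normal. Let $J_r$ be the modular conjugation of $(\Mc(\Df_r),\xi)$ on $\Hc_r=\overline{\Mc(\Df_r)\xi}$. Define $\tilde W_r$ on $\Hc_r$ by~\eqref{e:double} with $J_r$ in place of $J$. The standard form of $\pi^\lambda$ acts on the doubled Fock space, where~\eqref{e:double} gives exactly the Fock Weyl operators~\cite{AW}. By uniqueness of the standard form, $\tilde W_r$ is therefore the Fock representation over $\Df_r\oplus\overline{\Df_r}$. Every complex subspace $L\subset\Df_r$ thus has an almost surely finite number operator $\Ns_r(L)$. If $g$ is a unitary with $g\Df_r=\Df_r$, its cone-preserving implementer $U_r(g)$ on $\Hc_r$ is the second quantization of $g\oplus\bar g$.

\begin{Lem}\label{l:count}
(a) For finite-dimensional $F\subset\bigcup_r\Df_r$, the law of $\Ns_r(F)$ converges to that of $\Ns(F)$.

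(b) Let $g$ be a unitary with $\pi\circ g\approx\pi$ and $g\Df_r=\Df_r$ for all $r$. For each $\varepsilon>0$ there is a finite-dimensional $F\subset\bigcup_r\Df_r$ such that, for all large $r$,
\[
|\langle\xi,Y\xi\rangle-\langle U_r(g)\xi,YU_r(g)\xi\rangle|\le\varepsilon
\]
for every operator $0\le Y\le1$ on $\Hc_r$ that commutes with $\tilde W_r(F\oplus\overline F)$.

(c) Let $e_j$ be an orthonormal sequence with dense span in $\Df$. If $\sum_j\Ns(\CC e_j)$ is finite with positive probability, then $\pi\approx\pi^\lambda$.
\end{Lem}
\pf The graphs of the Tomita operators of $\Mc(\Df_r)$ increase to a dense subspace of the graph of that of $\Mc$. Consequently $J_r$, extended by zero, converges strongly to $J$; see~\cite{Araki76}. Hence $\langle\xi,\tilde W_r(u,v)\xi\rangle\to\langle\xi,\tilde W(u,v)\xi\rangle$. For finitely many modes, pointwise convergence of characteristic functions to that of a normal state implies convergence of the density matrices~\cite{CH}. This proves (a).

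For (b), let $\eta\in\Hc$ be the cone vector of the state $\langle\xi,g^{-1}(\cdot)\xi\rangle$. The cone vector of its restriction to $\Mc(\Df_r)$ is $\eta_r=U_r(g)\xi$. We have $\eta_r\to\eta$. To see this, approximate $\eta$ by $aJa\xi$ with $a$ in some $\Mc(\Df_{r_0})$. The cone vectors $aJ_ra\xi$ converge to $aJa\xi$, and~\eqref{e:PS} shows that they are close to $\eta_r$ for large $r$.

By irreducibility and Kaplansky's density theorem, there are a finite-dimensional $F$ and a contraction $x=\sum_la_lJb_lJ$, with finitely many $a_l,b_l\in\Mc(F)$, such that $\|x\xi-\eta\|<\varepsilon/2$. Put $x_r=\sum_la_lJ_rb_lJ_r$. This is also a contraction, since it represents the same element of the type I factor $\Mc(F)\otimes\overline{\Mc(F)}$. For large $r$ we have $\|x_r\xi-\eta_r\|<\varepsilon/2$. As $Y$ commutes with $x_r$,
\[
\langle\eta_r,Y\eta_r\rangle\le\langle x_r\xi,Yx_r\xi\rangle+\varepsilon\le\langle\xi,Y\xi\rangle+\varepsilon.
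\]
The same inequality for $1-Y$ completes the proof of (b).

In (c), some nonzero vector has definite occupation numbers with finite sum. Applying annihilation operators gives a vacuum vector. So the irreducible representation $\tilde W$ is the Fock representation, and $W(f)=\tilde W(c_+f,c_-f)$ is quasiequivalent to $\pi^\lambda$. \eop

\begin{Thm}\label{t:torus}
On every flat toroidal slab, the prescribed state is quasiequivalent to the $\lambda$-Hadamard states.
\end{Thm}
\pf Since $\varphi^\lambda\circ K_h$ is $\lambda$-Hadamard, we must show that $\varphi\approx\varphi^\lambda$. Use the layers $\Df_r$ of Prop.~\ref{p:layer}. They are invariant under the subgroup $P\cong{\rm SL}(2,\ZZ)\ltimes\ZZ^2$ of $\Gamma$ that preserves the coordinate $k_1$.

The action of $P$ on $Z=\{k\in\ZZ^3:k_1\ne0\}$ has no invariant mean, by a classical argument. The map $k\mapsto(k_2,k_3)/k_1$ would carry such a mean to one on $\RR^2$ that is invariant under the affine action. Bounded sets would have mean zero. Taking directions would then give an ${\rm SL}(2,\ZZ)$-invariant probability measure on the circle, which does not exist. Hence there are a finite set $\Sc_P\subset P$ and a $\kappa>0$ such that
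\begin{equation}\label{e:nonam}
\max_{s\in\Sc_P}\|w\circ s-w\|_1\ge\kappa\|w\|_1\qquad\text{for all nonnegative } w\in\ell^1(Z).
\end{equation}

Apply Lemma~\ref{l:count}(b) to each $s\in\Sc_P$ with $\varepsilon=\kappa/8$, and choose $N$ so that $\Df_N$ contains the resulting spaces $F$. Consider the finite random set
\[
E_r=\{k:N<|k_1|\le r,\ \Ns_r(\CC e_k)>0\}.
\]
Define a measure on $Z$ by $w_r(Z')=\EE(|E_r\cap Z'|/|E_r|)$, where $0/0=0$. Lemma~\ref{l:count}(b) applies to each of these random variables, so $\|w_r\circ s-w_r\|_1\le2\varepsilon$ for large $r$. By~\eqref{e:nonam}, $E_r$ is nonempty with probability $\|w_r\|_1\le1/4$. By Lemma~\ref{l:count}(a), the probability that $\Ns(\CC e_k)>0$ for some $k$ with $|k_1|>N$ is then at most $1/4$.

The same holds for $k_2$ and $k_3$, by~\eqref{e:gamma}, possibly with a larger $N$. With probability at least $1/4$, therefore, only finitely many modes are occupied. Lemma~\ref{l:count}(c) completes the proof. \eop

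\section{General Spacetimes}\label{s:gen}

\subsection{Deformation}\label{s:deform}

We use the deformation argument of~\cite{FNW,Verch}. Write the metric of $\Mb$ as $b\,dt^2-h_t$ on $\RR\times\Sigma$, and let $B\subset\Sigma$ be open, connected and relatively compact. For small $\delta$, the part $\Ub$ of the Cauchy development of $\{0\}\times B$ on which $|t|<\delta$ is a bounded spacetime embedded in $\Mb$. Embed a neighbourhood of $\overline B$ in a compact connected oriented manifold $\Sigma'$, for instance by doubling. Interpolating $b$ and $h_t$ with cutoff functions gives a bounded slab $\Nb$ over $\Sigma'$ that is ultrastatic at early times, and in which $\Ub$ also embeds if $\delta$ is small enough.

Suppose that the prescribed state on the ultrastatic part is quasiequivalent to the $\lambda$-Hadamard states. By consistency and propagation of the Hadamard property, so is $\omega_\Nb$. Pull back to $\Ub$ and use Sec.~\ref{s:states}. It follows that $\pi_{\omega_\Mb}$ is quasiequivalent to the $\lambda$-Hadamard representations on $\Wf(V(B'))$ for every $B'$ relatively compact in $B$.

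Every $\Wf(\Mb;O)$ with relatively compact $O$ is contained in such an algebra. So it remains only to prove Theorem~\ref{t:main} for ultrastatic slabs with compact sections. Moreover, if $\overline B$ lies in a coordinate ball, we can take $\Sigma'=\TT$ with a flat metric at early times. Theorem~\ref{t:torus} therefore already gives the required quasiequivalence on $\Wf(V(B))$ for all small balls $B$, in every spacetime of the class.

\subsection{Localization in the one-particle space}

Fix an ultrastatic slab with compact section $(\Sigma,h)$. Put $\epsilon=(-\triangle+m^2)^{1/2}$, and use the metric to identify densities with functions. The map $K(q,p)=\epsilon^{1/2}q+i\epsilon^{-1/2}p$ identifies $V(\Sigma)$ with the smooth functions in $H=L^2(\Sigma,\CC)$. Let $\pi$ be the GNS representation of the prescribed state. We must show that $\pi\approx\pi^\lambda$.

For smooth real $\chi$, the operator $C_\chi=K\chi K^{-1}$ is bounded on $H$, being pseudodifferential of order zero on real and imaginary parts. On $KV(B)$, for a small ball $B$, the representation $\pi$ is quasiequivalent to $\pi^\lambda$, and hence continuous in the norm of $H$. A partition of unity now shows that $\pi$ extends to a strongly continuous primary representation of $\Wf(H)$.

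The real subspaces $KV(B)$ are not suitable for counting particles, and we wish to replace them by the spaces $L^2(B)$. Write $T^\sigma$ for the adjoint of a real-linear map with respect to ${\rm Im}\langle\cdot,\cdot\rangle$. For complex-linear maps this is the usual adjoint.

\begin{Lem}\label{l:straight}
Let $u$ be unitary on $H$, let $L$ be a closed complex subspace, and let $v:L\to H$ be real-linear. Suppose that $v-u|_L$ is negligible and of sufficiently small norm. Then $v'=v(v^\sigma v)^{-1/2}$ extends to a symplectic automorphism $S$ of $H$ with $S-u$ negligible. If $v$ is complex-linear, $S$ is unitary.
\end{Lem}
\pf Square roots are defined by power series, so $v'^\sigma v'=1_L$. Let $P$ project onto $L$, and put $T=v'P+(1-v'v'^\sigma)u(1-P)$. Then $T-u$ is small and negligible. Also $T^\sigma T$ commutes with $P$ and is the identity on $L$. Take $S=T(T^\sigma T)^{-1/2}$. \eop

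For negligible $v-u|_L$, smallness can always be arranged by passing to a complex subspace of finite codimension in $L$.

\begin{Prop}\label{p:NW}
If $O$ is a ball whose closure lies in a small ball $B$, then $\pi$ is $\lambda$-normal on $L^2(O)$.
\end{Prop}
\pf Take $\chi\in C_0^\infty(B)$ equal to $1$ near $\overline O$. By pseudolocality, $C_\chi-1$ is negligible on $L^2(O)$. Lemma~\ref{l:straight} gives an $S$, with $S-1$ negligible, that maps a subspace $L$ of finite codimension in $L^2(O)$ into the closure of $KV(B)$. So $\pi\circ S$ and $\pi^\lambda\circ S$ are quasiequivalent on $\Wf(L)$. By Lemma~\ref{l:inner}(b) we may remove $S$ from both, and then restore the finitely many missing modes. \eop

Choose three smaller balls $A$, $B$, $C$ with disjoint closures in $O$. In place of ${\rm SL}(3,\ZZ)$, we shall use transformations that compress two of these balls into one and leave the third untouched.

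\begin{Prop}\label{p:compress}
There is a unitary $g$ on $H$ with $\pi\circ g\approx\pi$, and there are closed subspaces of finite codimension
\[
L_1\subset L^2(A\cup C),\qquad L_2\subset L^2(B),\qquad L_3\subset L^2(\Sigma\setminus O),
\]
such that $gL_1\subset L^2(A)$ and $g$ is the identity on $L_2\oplus L_3$.
\end{Prop}
\pf Let $\Phi$ be a diffeomorphism of $\Sigma$, compactly supported in $O\setminus\overline B$, with $\Phi(\overline A\cup\overline C)\subset A$. Interpolate by convex combinations from $h$ to $\Phi^*h$ in time $\delta$, keeping the metric constant near both ends. Let $U$ be the resulting evolution of data, and $U_0$ the evolution through time $\delta$ for the static metric $h$. Put $G=KU_0^{-1}\Phi_*UK^{-1}$. Consistency gives $\pi\circ G\approx\pi$.

The ground state composed with $G$ is Hadamard. Hence $G^TG-1$ is smoothing, the transpose being taken for ${\rm Re}\langle\cdot,\cdot\rangle$. So $G$ is bounded and $|G|-1$ is negligible. The map $u=G|G|^{-1}$ is orthogonal and symplectic, hence unitary, and $G-u$ is negligible.

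The speed of propagation is bounded independently of $\delta$. For small $\delta$, therefore, $U_0^{-1}\Phi_*U$ fixes data supported near $\overline B\cup(\Sigma\setminus O)$. It also maps data supported near $\overline A\cup\overline C$ to data supported in a fixed compact subset of $A$. By pseudolocality of $K^{\pm1}$, the operator $u-1$ is negligible on $L^2(B)\oplus L^2(\Sigma\setminus O)$, and $u-1_Au$ is negligible on $L^2(A\cup C)$. Apply Lemma~\ref{l:straight} on a suitable $L_1\oplus L_2\oplus L_3$, with $v=1_Au$ on $L_1$ and $v=1$ on $L_2\oplus L_3$. The ranges of these two parts are orthogonal, so the resulting unitary $g$ acts as required. Since $G^{-1}g-1$ is negligible, Lemma~\ref{l:inner}(b) gives $\pi\circ g\approx\pi$. \eop

\subsection{Completion of the proof of Theorem~\ref{t:main}}

Apply Prop.~\ref{p:compress} to all six orderings of $A$, $B$, $C$. Choose finite-dimensional spaces $F_r$ increasing to a dense subspace of $L^2(\Sigma\setminus O)$, and containing the orthogonal complements there of the six spaces $L_3$. Then $\Df_r=L^2(O)\oplus F_r$ is invariant under all six unitaries, and $\pi$ is $\lambda$-normal on $\Df_r$ by Prop.~\ref{p:NW}. We are in the situation of Sec.~\ref{s:count}, with $\Df=H$.

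Let $a,b,c$ denote the commuting operators $\Ns_r(L^2(A))$, $\Ns_r(L^2(B))$, $\Ns_r(L^2(C))$. For $t>0$ and $x,y\ge0$ put
\[
f_t(x,y)=\frac{x}{x+y+t}.
\]
This function increases with $x$, and has Lipschitz constant at most $1/t$ in each variable.

Given $\varepsilon>0$, take $F$ from Lemma~\ref{l:count}(b) for the unitary $g$ of Prop.~\ref{p:compress}. Put $L_1'=L_1\cap g^{-1}F^\perp$ and $L_2'=L_2\cap F^\perp$. The lemma applies to $Y=f_t(\Ns_r(gL_1'),\Ns_r(L_2'))$. Since $gL_1'\subset L^2(A)$, it gives, for large $r$,
\[
\EE f_t(\Ns_r(L_1'),\Ns_r(L_2'))\le\EE Y+\varepsilon\le\EE f_t(a,\Ns_r(L_2'))+\varepsilon.
\]
The differences $a+c-\Ns_r(L_1')$ and $b-\Ns_r(L_2')$ are number operators of fixed finite-dimensional subspaces of $L^2(O)$. Their laws converge by Lemma~\ref{l:count}(a), so their effect on $f_t$ disappears as $t\to\infty$. As $\varepsilon$ was arbitrary,
\begin{equation}\label{e:paradox}
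\lim_{t\to\infty}\limsup_{r\to\infty}\EE\big(f_t(a+c,b)-f_t(a,b)\big)=0.
\end{equation}
The same holds for every permutation of $a,b,c$. Now
\[
f_t(a+c,b)-f_t(a,b)=\frac{c}{a+b+c+t}\cdot\frac{b+t}{a+b+t}
\]
is nonnegative, and is at least $\frac12c/(3c+t)$ when $c\ge b\ge a$. Summing~\eqref{e:paradox} over the permutations, we find that $x=\max(a,b,c)$ satisfies
\[
\lim_{t\to\infty}\limsup_{r\to\infty}\EE\,\frac{x}{3x+t}=0.
\]
Thus the laws of $\Ns_r(L^2(A))$ are tight in $r$. By Lemma~\ref{l:count}(a), $\sum_j\Ns(\CC e_j)$ is almost surely finite for every orthonormal sequence $e_j$ in $L^2(A)$.

The vector $\xi$ and the operators $\Ns$ do not depend on $O$ or on the $\Df_r$, and each point of $\Sigma$ lies in some ball $A$ of this kind. Partition $\Sigma$ into finitely many Borel sets, each contained in such a ball, and take an orthonormal basis of $H$ adapted to the partition. The total number of excitations is then almost surely finite, and Lemma~\ref{l:count}(c) gives $\pi\approx\pi^\lambda$. By Sec.~\ref{s:deform}, every $\omega_\Mb$ is locally quasiequivalent to the $\lambda$-Hadamard states. Uniqueness of $\lambda$ follows from Prop.~\ref{p:exist}. \eop

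\section{Conclusion}

We have classified the consistent primary prescriptions for the massive Klein--Gordon field up to local quasiequivalence. They are labelled by one number $\lambda\ge1$, which is independent of the geometry and topology of spacetime. Gaussian behaviour at high frequencies, and the distinguished role of the Hadamard singularity, are consequences of covariance here and were not assumed. Purity removes the remaining freedom. It follows that the two defects of the S-J states found in~\cite{FV} are linked. Any prescription of pure states that leaves the local Hadamard folium on even one spacetime must violate local quasiequivalence under some embedding. A modification of the S-J construction can return to the Hadamard class, as that of Brum and Fredenhagen~\cite{BF} does in the cases they treat. No modification that retains purity can produce a different consistent class.

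The theorem determines the local folium and nothing finer. It does not say that the prescribed states are themselves $\lambda$-Hadamard, since they may be replaced by other normal states without affecting the hypotheses. Neither side condition can be omitted. Without primarity one may mix different values of $\lambda$. Without continuity one may take the tracial state of the Weyl algebra, which corresponds formally to $\lambda=\infty$.

We have treated only the minimally coupled massive field in four dimensions. The proof uses three spatial dimensions in an essential way, because ${\rm SL}(2,\ZZ)$ does not have property (T), and we do not know whether the classification holds in lower dimensions. The corresponding questions for Dirac fields and for interacting theories are not addressed here.

\appendix
\section{Proof of Lemma~\ref{l:inner}}

Let $e_1,e_2,\ldots$ be either the Fourier basis of $C^\infty(\TT,\CC)$, ordered by $|k|$, or any orthonormal sequence in the Hilbert space $\Df$. Every continuous seminorm grows at most polynomially along this sequence. Let $n_j$ be the number operator of the mode $e_j$ in $\pi$. We first show that the $n_j$ are almost surely polynomially bounded.

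Let $\zeta_j$ be independent circular complex Gaussian variables with $\EE|\zeta_j|^2=4b_j$, where $0<b_j<1$. A calculation in the Schr\"odinger representation gives
\[
\EE\,\pi(W(\zeta_je_j))=\frac1{1+b_j}\Big(\frac{1-b_j}{1+b_j}\Big)^{n_j}\le e^{-2b_jn_j}.
\]
Fix a unit vector $\Psi$ and a continuous seminorm $p$ such that ${\rm Re}\langle\Psi,\pi(W(f))\Psi\rangle\ge3/4$ when $p(f)\le1$. Take $b_j=cj^{-a}$, with $a$ so large and $c$ so small that $\sum_j\EE\,p(\zeta_je_j)\le1/8$. Markov's inequality then gives
\[
\Big\langle\Psi,\exp\Big(-2\sum_{j\le l}b_jn_j\Big)\Psi\Big\rangle\ge\frac12\qquad\text{for all } l.
\]
So the spectral projection of the event $\sum_jj^{-a}n_j<\infty$ is nonzero. It belongs to every tail algebra, hence is central, and so equals $1$. Consequently the vectors on which $n_j\le Cj^a$ for some $C$ and all $j$ form a dense subspace $\mathcal E$.

In case (a), let $S_k$ be the restriction of $S$ to the pair of modes $\pm k$. Each $S_k$ has a unitary implementer $U_k$ in the algebra of these modes. For large $k$, $S_k$ is generated by a quadratic Hamiltonian with coefficients $O(\|S_k-1\|)$, so we can choose $U_k$ with
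\[
\|(U_k^{\pm1}-1)\Psi'\|\le C\|S_k-1\|\,\|(n_k+n_{-k}+1)\Psi'\|\qquad(\Psi'\in\mathcal E).
\]
The right-hand side is summable over $k$ if $n>3a+3$. The $U_k$ commute, so their product and its adjoint converge strongly. The limit is a unitary that implements $S$ on trigonometric polynomials, and hence on $\Df$ by continuity.

In case (b), write $S=u|S|$, using the real inner product. Then $u$ is unitary, $|S|$ is positive and symplectic, and both differ from $1$ by negligible operators. The spectral theorem expresses each of them as a direct sum of one-mode maps along an orthonormal sequence, together with the identity on its complement. For $u$ these maps are phases. For $|S|$ they have the form $e_j\mapsto t_je_j$, $ie_j\mapsto t_j^{-1}ie_j$. In either case they approach the identity faster than any power of $j$, and the preceding argument applies. \eop

\end{document}
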